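\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of Salmensuu's theorem on Goldbach's problem\\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Salmensuu. For almost every modulus $r \leq N^{1/2}/\log^{O(1)} N$, every reduced class $b_1$ and almost every reduced class $b_2$, almost all even $m \leq N$ in the class $b_1+b_2$ are the sum of a prime from the class $b_1$ and a prime from the class $b_2$. The proof rests on the Bombieri--Vinogradov theorem and on Vinogradov's estimate for the exponential sum over all primes. It needs no exponential sum over a progression, no integration over major arcs and no completion of the singular series.
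\end{abstract}

\section{Introduction}

\subsection{Statements of results}

This note concerns sums of two primes taken from prescribed residue classes to a large modulus. For reduced classes $b_1, b_2 \Mod r$, let $E_{b_1,b_2,r}(N)$ count the positive even integers $m \leq N$ with $m \equiv b_1+b_2 \Mod r$ that have no representation $m = p_1+p_2$ in primes $p_i \equiv b_i \Mod r$.

\begin{Theorem}\label{thm_main}
Let $B>0$, $A \geq 120B+108$, $N \geq 3$ and $1 \leq R \leq N^{1/2}/\log^A N$. Apart from $O_B(R/\log^B N)$ exceptions, every modulus $r \leq R$ has the following property. For each reduced class $b_1 \Mod r$, the bound
\[
E_{b_1,b_2,r}(N) \leq \frac{N}{r \log^B N}
\]
fails for at most $r/\log^B N$ reduced classes $b_2 \Mod r$.
\end{Theorem}

This contains the main theorem of Salmensuu \cite{Sal21}, which is stated with the bound $o(N/r)$ and with $O(r/\log^B r)$ exceptional classes $b_2$. Before that, Bauer had reached the exponent $1/3$ for prime moduli; see \cite{Sal21} for the history. Our contribution is the proof.

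We shall see that Theorem \ref{thm_main} is a statement about Goldbach's problem with only \emph{one} prime in a progression. That problem has an older literature, which is not used in \cite{Sal21}. For the equation $p_1-p_2=m$, a mean value theorem of Bombieri--Vinogradov type was considered by Maier and Pomerance \cite{MP90}, and Mikawa \cite{Mik92} obtained the exponent $1/2$ by the dispersion method. Kawada \cite{Kaw93} treated general prime tuples, including the equation $p_1+p_2=m$, by the circle method. See also Laporta \cite{Lap99} and Halupczok \cite{Hal12}. The version for $p_1+p_2=m$ is recorded by Tolev \cite[Lemma 1]{Tol09}, and Theorem \ref{thm_main} could be deduced from it. We use none of these results, and prove the required mean value estimate directly.

\begin{center}
\begin{tabular}{l||c|c|c}
 & \cite{Sal21} & \cite{Kaw93} & Here \\ \hline
Type I and II estimates in a progression & x & - & - \\
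Major arc formula for primes in a progression & x & x & - \\
Integration over the major arcs & x & x & - \\
Completion of the singular series & x & x & -
\end{tabular}
\\[1ex]
Steps of the earlier circle method proofs that we avoid.
\end{center}

\noindent\textbf{Remark.} In our proof the exponent $1/2$ comes only from the Bombieri--Vinogradov theorem. Under the Elliott--Halberstam conjecture the same argument works for $R \leq N^{1-\epsilon}$.

\subsection{Notation}

The letter $p$ is reserved for primes, and $\mu$, $\phi$, $\tau$ are the M\"obius, Euler and divisor functions. We put $L := \log N$ and $e(x) := e^{2\pi i x}$, and $\|x\|$ is the distance from $x$ to the nearest integer. Implied constants may depend on the fixed exponents $B$, $C$, $D$.

Let $\theta(n) := \log n$ if $n$ is prime and $\theta(n) := 0$ otherwise. Let $\theta_{b,r}(n) := \theta(n)$ if $n \leq N$ and $n \equiv b \Mod r$, and $\theta_{b,r}(n) := 0$ otherwise. Define
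\[
\Delta_d := L + \max_{0 \leq t \leq N}\ \max_{(b,d)=1} \Big| \sum_{n \leq t} \theta_{b,d}(n) - \frac{t}{\phi(d)} \Big|,
\qquad
S(\alpha) := \sum_{n \leq N} \theta(n) e(\alpha n),
\qquad
T(\alpha) := \sum_{1 \leq n \leq N} e(\alpha n).
\]
The Ramanujan sum is
\begin{equation}\label{eq_ramanujan}
c_q(n) := \sums{1 \leq a \leq q\\ (a,q)=1} e(-an/q) = \sums{d \mid q,\ d \mid n} d\, \mu(q/d).
\end{equation}
For finitely supported $f, g \colon \Z \to \R$ we write
\[
(g*f)(m) := \sum_n g(n) f(m-n), \qquad \widehat f(\alpha) := \sum_n f(n) e(\alpha n), \qquad \|f\|_2^2 := \sum_n f(n)^2 .
\]

\subsection{Outline}

If $m \equiv b_1+b_2$ and $p_1 \equiv b_1 \Mod r$, then $m-p_1 \equiv b_2 \Mod r$ automatically. Hence averaging over $b_2$ just means letting $m$ run over all integers with $(m-b_1,r)=1$, and it suffices to study
\[
J_{b,r}(m) := \sums{p_1+p_2=m\\ p_1 \equiv b \Mod r} \log p_1 \log p_2 .
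\]
For $h \geq 1$, let $w_h$ be the multiplicative function supported on squarefree numbers with
\[
w_h(p) := \begin{cases} 1/(p-1) & \text{if } p \mid h,\\ -1/(p-1)^2 & \text{if } p \nmid h, \end{cases}
\qquad \text{and put} \qquad
\mathfrak S(h;Q) := \sum_{q \leq Q} w_h(q).
\]
This is a partial sum of the usual Goldbach singular series. Theorem \ref{thm_main} will be deduced from the next estimate.

\begin{Theorem}\label{thm_mean}
Let $C>0$, $N \geq 3$, $Q := L^{4C+18}$ and $R \leq N^{1/2}/Q^6$. Then
\[
\sum_{r \leq R}\ \max_{(b,r)=1} \sums{1 \leq m \leq N\\ (m-b,r)=1} \Big| J_{b,r}(m) - \frac{m}{\phi(r)} \mathfrak S(rm;Q) \Big| \ll \frac{N^2}{L^C}.
\]
\end{Theorem}

Both theorems are trivial for bounded $N$. From now on $N$ is large and $Q = L^{4C+18}$.

We leave the prime $p_1$ untouched and approximate only the unrestricted prime $p_2$. Let
\begin{equation}\label{eq_model}
\Lambda_Q(n) := \sum_{q \leq Q} \frac{\mu(q)}{\phi(q)} c_q(n), \qquad f(n) := \big(\theta(n) - \Lambda_Q(n)\big) \mathbf 1_{1 \leq n \leq N}.
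\end{equation}
Then, for $m \leq N$,
\begin{equation}\label{eq_split}
J_{b,r}(m) = \sum_{n<m} \theta_{b,r}(n) \Lambda_Q(m-n) + (\theta_{b,r} * f)(m).
\end{equation}
Three things make the proof short.
\begin{enumerate}
\item Since $\Lambda_Q$ is a short divisor sum, the first term of \eqref{eq_split} only counts primes in progressions.
\item The function $f$ depends on neither $r$ nor $b$. A single bound for $\widehat f$ therefore controls the second term on average over $r$. For this we only need to know that $\theta_{b,r}$ is bounded by $L$ and supported on one residue class.
\item The finite sum $\mathfrak S(h;Q)$ is at least $1/3$ for \emph{every} even $h$, so it need not be compared with the infinite series.
\end{enumerate}

The approximant $\Lambda_Q$ is due to Heath-Brown \cite{HB85}. Using an approximant in place of a dissection into arcs is a known way to treat Goldbach problems; see \cite[Chapter 19]{IK04} and \cite{GT25}. Opening a square and absorbing the sum over $r$ into a divisor function, as we do in Proposition \ref{prop_error}, is a dispersion argument, and for its use in this problem we credit \cite{Mik92} and \cite{Kaw93}. Because we remove the main term first, the opened square needs only an upper bound, with no asymptotic evaluation.

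The two terms of \eqref{eq_split} are treated in Sections \ref{sec_main} and \ref{sec_error}, and the theorems are deduced in Section \ref{sec_proofs}.

\section{Auxiliary lemmas}

We quote two textbook results. Apart from them we need only Dirichlet's approximation theorem and the elementary bounds
\[
T(\alpha) \ll \|\alpha\|^{-1}, \qquad \sum_{n \leq N} \theta(n) \ll N, \qquad \sum_{n \leq N} \frac{1}{\phi(n)} \ll L, \qquad \sum_{n \leq N} \tau(n)^2 \ll N L^3 .
\]

\begin{Lemma}\label{lem_bv} \textbf{(Bombieri--Vinogradov)} For every $D>0$,
\[
\sum_{d \leq N^{1/2}/L^{D+5}} \Delta_d \ll \frac{N}{L^D}.
\]
\end{Lemma}

\begin{proof}
This is proved for the von Mangoldt function in \cite[Chapter 28]{Dav00}. Removing the proper prime powers and adding $L$ changes each summand by $O(N^{1/2})$.
\end{proof}

Choosing $D$ so that $L^D = Q^4$, and noting that $Q \geq L^5$, we obtain
\begin{equation}\label{eq_bv}
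\sum_{d \leq N^{1/2}/Q^5} \Delta_d \ll \frac{N}{Q^4}.
\end{equation}

\begin{Lemma}\label{lem_vin} \textbf{(Vinogradov)} If $(a,q)=1$, $1 \leq q \leq N$ and $|\alpha - a/q| \leq q^{-2}$, then
\[
S(\alpha) \ll \big( N q^{-1/2} + N^{4/5} + N^{1/2} q^{1/2} \big) L^4 .
\]
\end{Lemma}

\begin{proof}
This is \cite[Theorem 3.1]{Vau97}.
\end{proof}

\section{Main term}\label{sec_main}

Here we show that the truncated singular series is positive, and then evaluate the first term of \eqref{eq_split}.

\begin{Lemma}\label{lem_positive}
If $h$ is even, then $\mathfrak S(h;Q) \geq 1/3$.
\end{Lemma}

\begin{proof}
Writing a squarefree $q$ as $dk$ with $d = (q,h)$ gives
\[
\mathfrak S(h;Q) = \sums{d \mid h\\ d \leq Q} w_h(d) \sums{k \leq Q/d\\ (k,h)=1} w_h(k).
\]
In the inner sum $k=1$ contributes $1$. All other $k$ are odd, so their total contribution has absolute value at most
\[
\prod_{p>2} \Big( 1 + \frac{1}{(p-1)^2} \Big) - 1 \leq \exp\Big( \sum_{j \geq 1} \frac{1}{(2j)^2} \Big) - 1 < e^{1/2} - 1 < \frac23 .
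\]
Thus every inner sum exceeds $1/3$. Finally, $w_h(d) \geq 0$ for $d \mid h$, and $w_h(1)=1$.
\end{proof}

\begin{Proposition}\label{prop_main}
Let $1 \leq m \leq N$ and $(b,r) = (m-b,r) = 1$. Then
\[
\sum_{n<m} \theta_{b,r}(n) \Lambda_Q(m-n) = \frac{m}{\phi(r)} \mathfrak S(rm;Q) + O\Big( Q \sum_{d \leq Q} \Delta_{rd} \Big).
\]
\end{Proposition}

\begin{proof}
By \eqref{eq_ramanujan}, the left-hand side equals
\begin{equation}\label{eq_expand}
\sum_{q \leq Q} \frac{\mu(q)}{\phi(q)} \sum_{d \mid q} d\, \mu(q/d)\, U_d, \qquad \text{where} \quad U_d := \sums{n<m\\ n \equiv m \Mod d} \theta_{b,r}(n).
\end{equation}
If $(d,r)>1$, the congruences $n \equiv b \Mod r$ and $n \equiv m \Mod d$ are incompatible, because $(m-b,r)=1$. Hence $U_d=0$. If $(d,m)>1$, only primes dividing $d$ contribute, so $U_d \leq \log d \leq L$. If $(d,rm)=1$, the two congruences define a reduced class modulo $rd$. In all cases
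\[
U_d = \mathbf 1_{(d,rm)=1} \frac{m}{\phi(r)\phi(d)} + O(\Delta_{rd}).
\]
Insert this into \eqref{eq_expand}. Each $d$ divides at most $Q/d$ values of $q$, which gives the stated error term. For squarefree $q$, the coefficient of $m/\phi(r)$ is
\[
\frac{\mu(q)}{\phi(q)} \sums{d \mid q\\ (d,rm)=1} \frac{d\, \mu(q/d)}{\phi(d)} = \prod_{p \mid q} \frac{1}{p-1} \Big( 1 - \mathbf 1_{p \nmid rm} \frac{p}{p-1} \Big) = w_{rm}(q). \qedhere
\]
\end{proof}

\section{Error term}\label{sec_error}

We turn to the second term of \eqref{eq_split}. We begin with the standard fact that $\Lambda_Q$ approximates the primes in Fourier space. The modulus $r$ plays no part in it.

\begin{Lemma}\label{lem_fourier}
The function $f$ in \eqref{eq_model} satisfies $\|f\|_2^2 \ll NL$, and $\widehat f(\alpha) \ll N L^4 Q^{-1/2}$ for all $\alpha \in \R$.
\end{Lemma}

\begin{proof}
Let $\xi$ run over the reduced fractions $a/q \in \R/\Z$ with $q \leq Q$, and put $\lambda_\xi := \mu(q)/\phi(q)$. Then $\Lambda_Q(n) = \sum_\xi \lambda_\xi e(-\xi n)$ and $\sum_\xi |\lambda_\xi| \leq Q$. Distinct fractions are at least $Q^{-2}$ apart, so
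\[
\sum_{1 \leq n \leq N} \Lambda_Q(n)^2 = \sum_{\xi,\xi'} \lambda_\xi \lambda_{\xi'} T(\xi-\xi') \ll N \sum_{q \leq Q} \frac{1}{\phi(q)} + Q^4 \ll NL .
\]
As also $\sum_{n \leq N} \theta(n)^2 \ll NL$, the first bound follows.

For the second bound we start from
\[
\widehat f(\alpha) = S(\alpha) - \sum_\xi \lambda_\xi T(\alpha-\xi).
\]
The fractions with $\|\alpha-\xi\| > Q^2/N$ contribute $O(Q \cdot N/Q^2) = O(N/Q)$ in total. By the spacing, at most one fraction remains.

\textbf{Case I: no fraction remains.} Dirichlet's theorem gives coprime $a, q$ with $1 \leq q \leq N/Q$ and $|\alpha - a/q| \leq Q/(qN) \leq q^{-2}$. Since $Q/(qN) \leq Q^2/N$, we must have $q>Q$. Lemma \ref{lem_vin} now gives $S(\alpha) \ll N L^4 Q^{-1/2}$.

\textbf{Case II: a fraction $\xi = a/q$ remains.} Sort the primes into classes modulo $q$ and use $c_q(-a) = \mu(q)$. For $t \leq N$ this gives
\[
\sum_{1 \leq n \leq t} \big( \theta(n) e(\xi n) - \lambda_\xi \big) \ll q \Delta_q .
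\]
By partial summation and \eqref{eq_bv},
\[
S(\alpha) - \lambda_\xi T(\alpha-\xi) \ll \big( 1 + N \|\alpha-\xi\| \big) q \Delta_q \ll Q^3 \Delta_q \ll N/Q. \qedhere
\]
\end{proof}

\begin{Proposition}\label{prop_error}
For $R \leq N/Q$ we have
\[
\sum_{r \leq R} \max_b \sum_{m \leq N} |(\theta_{b,r} * f)(m)| \ll N^2 L^{9/2} Q^{-1/4}.
\]
\end{Proposition}

\begin{proof}
Let $\rho(h) := \sum_k f(k) f(k+h)$. This function is even and vanishes for $|h|>N$. Opening the square gives
\[
\|\theta_{b,r} * f\|_2^2 = \sum_{n,n'} \theta_{b,r}(n) \theta_{b,r}(n') \rho(n-n') \leq \frac{2NL^2}{r} V_r, \qquad \text{where} \quad V_r := \sums{h \in \Z\\ r \mid h} |\rho(h)|.
\]
Indeed, every difference $n-n'$ that contributes is a multiple of $r$, and it occurs at most $2N/r$ times. The bound does not depend on $b$. By the Cauchy--Schwarz inequality, first in $m$ and then in $r$, the sum in the proposition is
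\begin{equation}\label{eq_cs}
\ll NL \sum_{r \leq R} \Big( \frac{V_r}{r} \Big)^{1/2} \ll N L^{3/2} \Big( \sum_{r \leq R} V_r \Big)^{1/2}.
\end{equation}
Parseval's identity and Lemma \ref{lem_fourier} give
\[
\sum_h \rho(h)^2 = \int_0^1 |\widehat f(\alpha)|^4 \, d\alpha \leq \|f\|_2^2 \, \sup_\alpha |\widehat f(\alpha)|^2 \ll \frac{N^3 L^9}{Q}.
\]
Also $\rho(0) = \|f\|_2^2 \ll NL$. Hence
\[
\sum_{r \leq R} V_r \leq R \rho(0) + 2 \sum_{1 \leq h \leq N} \tau(h) |\rho(h)| \ll RNL + (NL^3)^{1/2} \Big( \frac{N^3 L^9}{Q} \Big)^{1/2} \ll \frac{N^2 L^6}{Q^{1/2}} .
\]
Substituting this into \eqref{eq_cs} completes the proof.
\end{proof}

\section{Proofs of theorems}\label{sec_proofs}

It remains to combine the two propositions and count the exceptions.

\begin{proof}[Proof of Theorem \ref{thm_mean}]
By \eqref{eq_split} and Propositions \ref{prop_main} and \ref{prop_error}, the sum in the theorem is
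\[
\ll NQ \sum_{d \leq Q} \sum_{r \leq R} \Delta_{rd} + N^2 L^{9/2} Q^{-1/4}.
\]
Since $rd \leq N^{1/2}/Q^5$, the first term is $O(N^2/Q^2)$ by \eqref{eq_bv}. The second term equals $N^2/L^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $C = 5B$, so that $Q^6 = L^{120B+108} \leq L^A$ and Theorem \ref{thm_mean} applies. For $(b_1,r)=1$, let $X(b_1,r)$ be the number of positive even $m \leq N$ with $(m-b_1,r)=1$ and $J_{b_1,r}(m)=0$. Sorting these $m$ by the class $b_2 \equiv m-b_1 \Mod r$, we find that
\begin{equation}\label{eq_sort}
X(b_1,r) = \sums{b_2 \Mod r\\ (b_2,r)=1} E_{b_1,b_2,r}(N).
\end{equation}
By Lemma \ref{lem_positive}, each such $m$ contributes at least $m/(3r)$ to the inner sum in Theorem \ref{thm_mean}. Any $k$ distinct positive even integers have sum at least $k^2$, so
\[
\sum_{r \leq R} \max_{(b_1,r)=1} X(b_1,r)^2 \ll \frac{R N^2}{L^{5B}} .
\]
Therefore all but $O(R/L^B)$ moduli $r \leq R$ satisfy $X(b_1,r) \leq N/L^{2B}$ for every reduced class $b_1$. For such $r$ and any such $b_1$, at most $r/L^B$ terms of \eqref{eq_sort} can exceed $N/(rL^B)$.
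\end{proof}

\noindent\textbf{Remark.} The asymptotic formula with the full singular series $\mathfrak S(h) := \prod_p (1+w_h(p))$ was not needed above, but it follows quickly. We have
\[
|\mathfrak S(h) - \mathfrak S(h;Q)| \leq \sum_{q \geq 1} \Big( \frac qQ \Big)^{1/2} |w_h(q)| = Q^{-1/2} \prod_p \big( 1 + p^{1/2} |w_h(p)| \big) \ll \tau(h) Q^{-1/2}.
\]
Replacing $\mathfrak S(rm;Q)$ by $\mathfrak S(rm)$ in Theorem \ref{thm_mean} therefore costs
\[
\ll N Q^{-1/2} \sum_{r \leq R} \frac{\tau(r)}{\phi(r)} \sum_{m \leq N} \tau(m) \ll N^2 L^3 Q^{-1/2} \ll N^2/L^C .
\]
Now write $m = rn+b_1+b_2$ with $1 \leq b_1, b_2 \leq r$. Proper prime powers, boundary terms and the replacement of the factor $m$ by $rn$ contribute $O(RN^{3/2})$ in total. This recovers the mean value estimate from which the main theorem is deduced in \cite[Section 1.3]{Sal21}.

\end{document}
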